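\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of noise sensitivity]{A Short Proof of Noise Sensitivity in Continuum Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Ahlberg, Broman, Griffiths and Morris that crossings in the critical Poisson Boolean model are noise sensitive. Since a crossing can be decided by looking at very little of the configuration, arbitrarily many independent crossing trials can be dealt from a single Poisson process of bounded intensity. The theorem follows by averaging over these trials. The proof uses no Fourier or chaos expansion, no influences and no quenched estimates.
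\end{abstract}

\maketitle

\section{Introduction}

Benjamini, Kalai and Schramm~\cite{BKS} discovered that critical percolation on $\ZZ^2$ is \emph{noise sensitive}: if a small fixed proportion of the edges is resampled, then the events that a large square is crossed before and after the resampling are asymptotically independent. Quantitative versions were later found by Schramm and Steif~\cite{SS} and by Garban, Pete and Schramm~\cite{GPS}. The first theorem of this kind in the continuum is due to Ahlberg, Broman, Griffiths and Morris~\cite{ABGM}, and the purpose of this note is to give a short proof of it.

Let $\eta$ be a Poisson process of intensity $\lambda$ in $\RR^2$, and write $D(\eta)$ for the union of the closed unit discs centred at its points. This is the \emph{Poisson Boolean model}. Its critical intensity $\lambda_c \in (0,\infty)$ is the threshold above which $D(\eta)$ has an unbounded component. Set $R_N = [-N/2,N/2]^2$, and let $f_N(\eta)$ be the indicator of the event that some path in $D(\eta) \cap R_N$ joins the left and right sides of $R_N$. For $\eps \in [0,1]$, the perturbed configuration $\eta^\eps$ keeps each point of $\eta$ independently with probability $1-\eps$, and contains in addition an independent Poisson process of intensity $\eps\lambda$.

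\begin{thm}[Ahlberg, Broman, Griffiths and Morris~\cite{ABGM}]\label{noise}
If $\lambda = \lambda_c$, then for every $\eps \in (0,1]$,
\[
\lim_{N \to \infty} \Big( \Ex\big[ f_N(\eta) f_N(\eta^\eps) \big] - \Ex\big[ f_N(\eta) \big]^2 \Big) \,=\, 0.
\]
\end{thm}

The original proof realizes $\eta$ as a thinning of a denser process and conditions on the latter. It then combines a biased form of the influence theorem of~\cite{BKS} with a variance bound for hypergraphs. Short proofs of the variance bound were given by Ahlberg~\cite{Ahl} and by Ahlberg, Tassion and Teixeira~\cite{ATT}. Ahlberg and Baldasso~\cite{AB}, working with Voronoi percolation, streamlined the scheme using the revealment theorem of~\cite{SS}. The most direct earlier proof that we know is that of Last, Peccati and Yogeshwaran~\cite{LPY}, who extended the revealment theorem to the Wiener--It\^o chaos expansion of a Poisson functional. Each of these routes depends on an estimate for the low-degree part of an orthogonal expansion. For lattice models, Tassion and Vanneuville~\cite{TV} found a non-spectral proof of the sharp theorem of~\cite{GPS}, based on differential inequalities and quasi-multiplicativity for four-arm events.

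We shall replace the spectral estimate by a coupling. It yields a general inequality, which makes no reference to percolation. Let $\Lambda \subset \RR^2$ be a bounded set, partitioned into a finite family $\V$ of Borel sets called \emph{cells}. Let $f$ be a measurable $\{0,1\}$-valued function of the finite subsets of $\Lambda$, and for $\rho \in [0,1]$ set
\[
C_f(\rho) \,:=\, \Cov\big( f(\eta), f(\eta^{1-\rho}) \big),
\]
where both processes are restricted to $\Lambda$. Thus $\rho$ is the proportion of points kept. The following notion is a finite version of a stopping set that determines $f$, as in~\cite{LPY}.

\begin{defn}[Explorations]\label{def:expl}
An \emph{exploration} of $f$ is a measurable map $S$ that assigns a set of cells $S(\xi) \subset \V$ to each finite set $\xi \subset \Lambda$, in such a way that
\[
\zeta \text{ agrees with } \xi \text{ in every cell of } S(\xi) \quad \Rightarrow \quad S(\zeta) = S(\xi) \text{ and } f(\zeta) = f(\xi).
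\]
\end{defn}

\begin{thm}\label{stacks}
Let $K, m \ge 1$ be integers, let $S_1,\ldots,S_m$ be explorations of $f$, and let $\xi_1,\ldots,\xi_m$ be independent Poisson processes of intensity $\lambda$ in $\Lambda$. Let $\Delta$ be the probability that some cell belongs to at least $K$ of the sets $S_1(\xi_1),\ldots,S_m(\xi_m)$. Then
\[
C_f(\rho) \,\le\, \frac{1}{4\sqrt{m}} + \Delta \qquad \text{for every } 0 \le \rho \le 1/K.
\]
\end{thm}

The argument also gives a rate of decorrelation.

\begin{cor}\label{rate}
Let $\lambda = \lambda_c$. There exist $\gamma > 0$ and $N_0$ such that
\[
0 \,\le\, \Cov\big( f_N(\eta), f_N(\eta^\eps) \big) \,\le\, N^{-\gamma\eps} \qquad \text{for all } N \ge N_0 \text{ and } \eps \in (0,1].
\]
\end{cor}

Besides the thinning and superposition properties of Poisson processes, we quote only the box-crossing property at $\lambda_c$ and the Harris--FKG inequality, both of which are also used in~\cite{ABGM}. Section~\ref{overview} explains the idea and its antecedents, and Section~\ref{armsec} derives the usual one-arm bound from the two quoted facts. Theorems~\ref{stacks} and~\ref{noise} are proved in Sections~\ref{stacksec} and~\ref{mainsec}, and Corollary~\ref{rate} in Section~\ref{ratesec}. We close with a question in Section~\ref{opensec}.

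\section{An overview of the proof}\label{overview}

As in~\cite{ABGM}, we regard the critical process as a thinning of a denser process $B$. Take $B$ to be the union of $K$ independent critical processes, which we call layers. The crossing indicators of the layers are independent, and by symmetry they all have the same covariance with any given bounded function of $B$. Averaging shows that this covariance is small when $K$ is large. This is how the variance bound is proved in~\cite{ATT}; see also~\cite[Lemma~3.1]{AB}. By itself it cannot give noise sensitivity, since the bound does not improve as $N$ grows.

Our observation is that the same $K$ layers can supply \emph{any} number $m$ of independent trials, once $N$ is large. Cut the layers into unit cells, so that each cell carries a stack of cards. Decide whether the top cards contain a crossing, discard only the cards that were looked at, and repeat. The trials are independent, because the remaining cards are unseen. A trial looks at a typical cell with probability $O(N^{-\alpha})$, and there are $O(N^2)$ cells. So if $K$ is a large enough constant, depending on $\alpha$ but not on $m$, then with high probability no stack runs out. Averaging over the $m$ trials now proves Theorem~\ref{noise} for $\eps \ge 1 - 1/K$, and the Cauchy--Schwarz inequality extends it to every $\eps > 0$.

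Stacks of independent cards are a familiar device, from the work of Diaconis and Fulton~\cite{DF}, Wilson~\cite{Wil}, and Moser and Tardos~\cite{MT}, but we are not aware of an earlier application to noise sensitivity. The remaining ingredients are standard. Exploring the clusters that touch a vertical segment goes back to~\cite{BKS}, and the position of the segment is varied in~\cite{AB}, for example. It is also well known that sensitivity to one level of noise implies sensitivity to all; see~\cite[Section~1]{ABGM}.

\section{Crossing probabilities at criticality}\label{armsec}

In this section $\lambda = \lambda_c$. The following box-crossing property goes back to Roy~\cite{Roy} and Alexander~\cite{Alex}. We state it as it appears in~\cite[Theorem~1.1(ii)]{ATT}.

\begin{thm}\label{RSW}
For every $\kappa > 0$ there is a constant $c > 0$ such that, for all $r \ge 1$, the probability that $D(\eta)$ contains a left-right crossing of $[0,\kappa r] \times [0,r]$ lies in $(c,1-c)$.
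\end{thm}

The Harris--FKG inequality~\cite[Theorem~20.4]{LP} says that any two decreasing events for a Poisson process are non-negatively correlated. For $r \ge 2$, let $\pi(r)$ be the probability that $D(\eta)$ contains a path from $[-2,2]^2$ to the boundary of $[-r,r]^2$.

\begin{lemma}\label{arm}
There exist $A > 0$ and $\alpha \in (0,1]$ such that $\pi(r) \le A r^{-\alpha}$ for all $r \ge 2$.
\end{lemma}

\begin{proof}
Let $E_s$ be the event that $D(\eta)$ crosses, in the short direction, the rectangle $[s,3s] \times [-3s,3s]$ or one of its three rotations about the origin by multiples of a right angle. Theorem~\ref{RSW} with $\kappa = 1/3$ and the Harris--FKG inequality give $\PP(E_s) \le 1 - c^4$ for $s \ge 1$. The event $E_s$ depends only on the points of $\eta$ with $\ell_\infty$-norm in $[s-1,3s+1]$, so $E_4, E_{16}, E_{64}, \ldots$ are independent. A path as in the definition of $\pi(r)$ forces $E_{4^i}$ to occur whenever $i \ge 1$ and $3 \cdot 4^i \le r$. Hence $\pi(r) \le (1-c^4)^{\log_4 r - 2}$.
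\end{proof}

\section{Dealing from stacks}\label{stacksec}

In this section we construct the coupling, which is the heart of the argument.

\begin{proof}[Proof of Theorem~\ref{stacks}]
Let $X_1, X_2, \ldots$ be independent Poisson processes of intensity $\lambda$ in $\Lambda$. For a cell $v$, we call $X_k \cap v$ the \emph{card at depth $k$} in the stack at $v$. The cards are independent, and those in the same stack are identically distributed. Given a depth function $d \colon \V \to \{1,2,\ldots\}$, define
\[
X[d] \,:=\, \bigcup_{v \in \V} \big( X_{d(v)} \cap v \big) \qquad \text{and} \qquad \F_d \,:=\, \sigma\big( X_k \cap v \,:\, v \in \V,\ k < d(v) \big).
\]
For each deterministic $d$, the configuration $X[d]$ is a Poisson process of intensity $\lambda$, independent of $\F_d$.

We deal $m$ configurations, each time discarding just the cards that were explored. That is, we set $d_1 \equiv 1$ and, for $j = 1,\ldots,m$,
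\[
\eta_j \,:=\, X[d_j], \qquad d_{j+1} \,:=\, d_j + \1_{S_j(\eta_j)}.
\]
Call $H_j := \big( S_j(\eta_j), f(\eta_j) \big)$ the \emph{outcome} of round $j$.

\medskip
\noindent\textbf{Claim 1:} Each $\eta_j$ is a Poisson process of intensity $\lambda$, independent of $(H_1,\ldots,H_{j-1})$. Moreover, $\{ d_j = d \} \in \F_d$ for every deterministic $d$.

\begin{proof}[Proof of Claim 1]
Fix sets $T_i \subset \V$ and values $b_i \in \{0,1\}$ for $i < j$. Put $e_i := 1 + \sum_{\ell < i} \1_{T_\ell}$ for $i \le j$. The event $E$ that $H_i = (T_i,b_i)$ for all $i < j$ can be written as
\[
E \,=\, \bigcap_{i < j} \Big\{ S_i\big( X[e_i] \big) = T_i \text{ and } f\big( X[e_i] \big) = b_i \Big\}.
\]
By Definition~\ref{def:expl}, the $i$th event on the right depends only on the part of $X[e_i]$ in the cells of $T_i$. Since $e_i(v) < e_j(v)$ for $v \in T_i$, we have $E \in \F_{e_j}$. On $E$ we have $d_j = e_j$ and $\eta_j = X[e_j]$, and $X[e_j]$ is independent of $E$. This proves the first assertion. The second holds because $\{d_j = d\}$ is the union of those events $E$ for which $e_j = d$.
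\end{proof}

It follows that $H_1,\ldots,H_m$ are independent, and that $H_j$ has the law of $\big( S_j(\xi_j), f(\xi_j) \big)$. Let $G_j$ be the event that $d_j(v) \le K$ for every cell $v$. If $G_j$ fails then some cell has been explored at least $K$ times, so $\PP(G_j^c) \le \Delta$. Set
\[
B \,:=\, X_1 \cup \cdots \cup X_K.
\]

\medskip
\noindent\textbf{Claim 2:} For every $j$ and every bounded measurable function $g$,
\[
\Ex\big[ f(\eta_j)\, g(B)\, \1_{G_j} \big] \,=\, \Ex\big[ f(X_K)\, g(B)\, \1_{G_j} \big].
\]

\begin{proof}[Proof of Claim 2]
Fix $d \colon \V \to \{1,\ldots,K\}$, and in each stack $v$ exchange the cards at depths $d(v)$ and $K$. This preserves the joint law of the cards, leaves $B$ unchanged, and interchanges $X[d]$ with $X_K$. It moves no card of depth less than $d(v)$, so by Claim~1 it does not affect the event $\{d_j = d\}$. Therefore
\[
\Ex\big[ f(X[d])\, g(B)\, \1_{\{d_j = d\}} \big] \,=\, \Ex\big[ f(X_K)\, g(B)\, \1_{\{d_j = d\}} \big],
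\]
and the claim follows on summing over $d$.
\end{proof}

Now let $\rho \le 1/K$. Form $\eta'$ by keeping each point of $B$ independently with probability $\rho$, and adding an independent Poisson process of intensity $(1 - K\rho)\lambda$. Then $\eta'$ consists of the points kept from $X_K$, together with an independent Poisson process of intensity
\[
(K-1)\rho\lambda + (1-K\rho)\lambda \,=\, (1-\rho)\lambda.
\]
So $(X_K,\eta')$ has the law of $(\eta,\eta^{1-\rho})$. By construction, $\Ex[ f(\eta') \mid X_1,X_2,\ldots ]$ is a function $g(B) \in [0,1]$ of $B$ alone. Since $f(X_K)$ and $f(\eta_j)$ have the same mean and $\PP(G_j^c) \le \Delta$, Claim~2 gives
\[
C_f(\rho) \,=\, \Cov\big( f(X_K), g(B) \big) \,\le\, \Cov\big( f(\eta_j), g(B) \big) + \Delta
\]
for every $j$. The $f(\eta_j)$ are independent, so their average has variance at most $1/(4m)$, while $g(B)$ has variance at most $1/4$. Averaging over $j$ and applying Cauchy--Schwarz, we obtain
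\[
C_f(\rho) \,\le\, \Cov\bigg( \frac{1}{m} \sum_{j=1}^m f(\eta_j),\, g(B) \bigg) + \Delta \,\le\, \frac{1}{4\sqrt{m}} + \Delta. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{noise}}\label{mainsec}

From now on $\lambda = \lambda_c$. We take as cells the squares $z + [0,1)^2$, $z \in \ZZ^2$, that meet $R_{N+2}$. There are at most $(N+3)^2$ of them, and their union $\Lambda$ contains the centre of every unit disc that meets $R_N$. We write $C_N$ for $C_{f_N}$.

\subsection{Exploring from a segment}

We first supply the explorations needed in Theorem~\ref{stacks}.

\begin{lemma}\label{explore}
For each vertical segment $L$ joining the top and bottom sides of $R_N$, there is an exploration $S$ of $f_N$ with the following property. If the centre of a cell $v$ is at horizontal distance at least $r \ge 2$ from $L$, then $\PP\big( v \in S(\eta) \big) \le \pi(r)$.
\end{lemma}

\begin{proof}
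A \emph{piece} of a finite set $\xi \subset \Lambda$ is the intersection of $R_N$ with one of its discs. Starting from $L$, keep adding pieces that meet the set built so far, until none is left to add. Pieces are compact and convex, so the resulting set $W(\xi)$ is the path component of $L$ in $L \cup (D(\xi) \cap R_N)$. Let $S(\xi)$ be the set of cells at distance at most $1$ from $W(\xi)$.

Suppose that $\zeta$ agrees with $\xi$ in these cells. Then the pieces that meet $W(\xi)$ are the same for $\zeta$ as for $\xi$. The construction therefore adds the same pieces in both cases, so $W(\zeta) = W(\xi)$ and $S(\zeta) = S(\xi)$. In either configuration, any left-right crossing must meet $L$, and so is covered by the added pieces. Hence $f_N(\zeta) = f_N(\xi)$, and $S$ is an exploration.

Finally, let $v$ be as in the statement, with centre $x$. If $v \in S(\eta)$, then $W(\eta)$ contains a point of $x + [-3/2,3/2]^2$. This point is not on $L$, so it is joined to $L$ by a path in $D(\eta)$, and this path reaches the boundary of $x + [-r,r]^2$.
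\end{proof}

\subsection{From strong noise to weak noise}

The restriction $\rho \le 1/K$ in Theorem~\ref{stacks} is removed by the following standard inequality.

\begin{lemma}\label{square}
$C_N(\rho)^2 \le C_N(\rho^2)$ for every $\rho \in [0,1]$. Consequently $C_N \ge 0$ on $[0,1]$, and $C_N(\rho)^t \le C_N(\rho^t)$ whenever $t \in \{2,4,8,\ldots\}$.
\end{lemma}

\begin{proof}
Given $\eta$, let $\eta'$ and $\eta''$ be independent samples of $\eta^{1-\rho}$. The points common to $\eta'$ and $\eta''$, those in $\eta'$ only, and those in $\eta''$ only form independent Poisson processes, of intensities $\rho^2\lambda$, $(1-\rho^2)\lambda$ and $(1-\rho^2)\lambda$. So $(\eta',\eta'')$ has the law of $(\eta,\eta^{1-\rho^2})$. Writing $h = \Ex[ f_N(\eta') \mid \eta ]$, we have by Cauchy--Schwarz
\[
C_N(\rho)^2 \,=\, \Cov\big( f_N(\eta), h \big)^2 \,\le\, \Var(h) \,=\, \Cov\big( f_N(\eta'), f_N(\eta'') \big) \,=\, C_N(\rho^2). \qedhere
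\]
\end{proof}

\subsection{Noise sensitivity of crossings}

It remains to check that the stacks are unlikely to run out.

\begin{proof}[Proof of Theorem~\ref{noise}]
Fix an integer $K \ge 1 + 6/\alpha$, with $\alpha$ as in Lemma~\ref{arm}. Let $m \ge 1$ and $N \ge 4m$. For $j = 1,\ldots,m$, let $S_j$ be the exploration given by Lemma~\ref{explore} for the segment with abscissa $-N/2 + jN/m$.

The centre of any cell is at horizontal distance at least $N/(2m)$ from all but at most one of these segments. If the cell belongs to $K$ of the independent sets $S_j(\xi_j)$, then at least $K-1$ of these sets come from such distant segments. Taking a union bound over the cell and the $K-1$ indices, and applying Theorem~\ref{stacks}, we get
\begin{equation}\label{key}
C_N(\rho) \,\le\, \frac{1}{4\sqrt{m}} + (N+3)^2 \Big( m \cdot A \big( 2m/N \big)^{\alpha} \Big)^{K-1} \qquad \text{for all } 0 \le \rho \le 1/K.
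\end{equation}
For fixed $m$ the last term tends to zero as $N \to \infty$, because $\alpha(K-1) > 2$. Since $m$ is arbitrary and $C_N \ge 0$, it follows that $C_N(\rho) \to 0$ for every $\rho \le 1/K$.

Given $\eps \in (0,1]$, choose $t \in \{2,4,8,\ldots\}$ with $(1-\eps)^t \le 1/K$. By Lemma~\ref{square},
\[
0 \,\le\, \Cov\big( f_N(\eta), f_N(\eta^\eps) \big) \,=\, C_N(1-\eps) \,\le\, C_N\big( (1-\eps)^t \big)^{1/t} \,\to\, 0
\]
as $N \to \infty$. Since $\eta^\eps$ has the same law as $\eta$, this proves the theorem.
\end{proof}

\section{A quantitative bound}\label{ratesec}

To obtain a rate, we let the number of trials grow with $N$.

\begin{proof}[Proof of Corollary~\ref{rate}]
Take $m = \lfloor N^{\alpha/4} \rfloor$ in~\eqref{key}. As $\alpha \le 1$, we have $m (2m/N)^\alpha \le 2N^{-\alpha/2}$, so the last term of~\eqref{key} is $O(1/N)$ by the choice of $K$. Hence there is an $N_0$ such that $C_N(\rho) \le N^{-\alpha/8}$ for all $N \ge N_0$ and $\rho \le 1/K$. Given $\eps \in (0,1]$, choose $t \in \{2,4,8,\ldots\}$ with $\log K \le \eps t \le 2\log K$, which is possible since $\log K > 1$. Then $(1-\eps)^t \le 1/K$, and Lemma~\ref{square} gives
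\[
0 \,\le\, C_N(1-\eps) \,\le\, N^{-\alpha/(8t)} \,\le\, N^{-\alpha\eps/(16 \log K)}. \qedhere
\]
\end{proof}

\section{An open problem}\label{opensec}

By Corollary~\ref{rate}, Theorem~\ref{noise} remains true for $\eps = \eps(N)$ provided that $\eps(N) \log N \to \infty$. Spectral methods go further and allow $\eps(N) = N^{-\beta}$ for some $\beta > 0$; see~\cite[Corollary~1.5]{ABGM} and~\cite{LPY}. We do not recover that refinement, because of the loss in Lemma~\ref{square}.

\begin{qu}
Can a coupling as simple as that of Section~\ref{stacksec} prove sensitivity to polynomially small noise?
\end{qu}

\begin{thebibliography}{99}

\bibitem{Ahl} D.~Ahlberg, Partially observed Boolean sequences and noise sensitivity, \emph{Combin. Probab. Comput.}, \textbf{23} (2014), 317--330.

\bibitem{AB} D.~Ahlberg and R.~Baldasso, Noise sensitivity and Voronoi percolation, \emph{Electron. J. Probab.}, \textbf{23} (2018), no.~108, 1--21.

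\bibitem{ABGM} D.~Ahlberg, E.~Broman, S.~Griffiths and R.~Morris, Noise sensitivity in continuum percolation, \emph{Israel J. Math.}, \textbf{201} (2014), 847--899; arXiv:1108.0310.

\bibitem{ATT} D.~Ahlberg, V.~Tassion and A.~Teixeira, Sharpness of the phase transition for continuum percolation in $\RR^2$, \emph{Probab. Theory Related Fields}, \textbf{172} (2018), 525--581; arXiv:1605.05926.

\bibitem{Alex} K.S.~Alexander, The RSW theorem for continuum percolation and the CLT for Euclidean minimal spanning trees, \emph{Ann. Appl. Probab.}, \textbf{6} (1996), 466--494.

\bibitem{BKS} I.~Benjamini, G.~Kalai and O.~Schramm, Noise sensitivity of Boolean functions and applications to percolation, \emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, \textbf{90} (1999), 5--43.

\bibitem{DF} P.~Diaconis and W.~Fulton, A growth model, a game, an algebra, Lagrange inversion, and characteristic classes, \emph{Rend. Sem. Mat. Univ. Politec. Torino}, \textbf{49} (1991), 95--119.

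\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm, The Fourier spectrum of critical percolation, \emph{Acta Math.}, \textbf{205} (2010), 19--104.

\bibitem{LPY} G.~Last, G.~Peccati and D.~Yogeshwaran, Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees, \emph{Random Structures Algorithms}, \textbf{63} (2023), 457--511; arXiv:2101.07180.

\bibitem{LP} G.~Last and M.~Penrose, Lectures on the Poisson Process, Cambridge University Press, 2017.

\bibitem{MT} R.A.~Moser and G.~Tardos, A constructive proof of the general Lov\'asz Local Lemma, \emph{J. ACM}, \textbf{57} (2010), Article~11.

\bibitem{Roy} R.~Roy, The Russo--Seymour--Welsh theorem and the equality of critical densities and the ``dual'' critical densities for continuum percolation on $\RR^2$, \emph{Ann. Probab.}, \textbf{18} (1990), 1563--1575.

\bibitem{SS} O.~Schramm and J.E.~Steif, Quantitative noise sensitivity and exceptional times for percolation, \emph{Ann. Math.}, \textbf{171} (2010), 619--672.

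\bibitem{TV} V.~Tassion and H.~Vanneuville, Noise sensitivity of percolation via differential inequalities, \emph{Proc. London Math. Soc.}, \textbf{126} (2023), 1063--1091; arXiv:2011.04572.

\bibitem{Wil} D.B.~Wilson, Generating random spanning trees more quickly than the cover time, in \emph{Proc. 28th ACM Symposium on the Theory of Computing}, 296--303, 1996.

\end{thebibliography}

\end{document}
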